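\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Meet}{Meet}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\newcommand{\bId}{\mathbf{Id}}
\newcommand{\Ceers}{\mathbf{Ceers}}
\newcommand{\Dark}{\mathbf{Dark}}
\newcommand{\Light}{\mathbf{Light}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\boldsymbol{a}}\newcommand{\bb}{\boldsymbol{b}}
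\newcommand{\bc}{\boldsymbol{c}}\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bl}{\boldsymbol{l}}\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bt}{\boldsymbol{t}}\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}\newcommand{\bz}{\boldsymbol{z}}

\title[Automorphisms and Definability in the Ceers]{Automorphisms and Definability in the Degrees of Ceers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Computably enumerable equivalence relation; computable reducibility; automorphism; definability; biinterpretability.}
\subjclass[2010]{03D25, 03D30, 03D45}

\begin{document}

\begin{abstract}
We determine the automorphisms and the first order definable relations of the partial order of computably enumerable equivalence relations (ceers) under computable reducibility. The automorphism group is $\ZZ^\omega$: an automorphism can only add or remove finitely many computable classes from each ceer. The quotient by the finite ceers is rigid, and is biinterpretable with first order arithmetic without parameters. The same results hold for the dark ceers and for the light ceers. For the dark case we show that every dark ceer embeds into a dark ceer which is generated from one point by two partial computable injections.
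\end{abstract}

\maketitle

\section{Introduction}

Three questions are traditionally asked about a degree structure: how complicated its theory is, which relations are definable in it, and what its automorphisms are. Suppose that the structure $\D$ is \emph{local}, in the sense that it comes with an indexing $e\mapsto\nu(e)$ by natural numbers under which the order is arithmetical. Then a single statement would answer all three. We say that $\D$ is \emph{biinterpretable with arithmetic} if it interprets a copy of $(\mathbb N,+,\cdot)$ without parameters, and the map $\nu$ from this copy onto $\D$ is $\emptyset$-definable. In that case the theory of $\D$ is computably isomorphic to true arithmetic, the $\emptyset$-definable relations are exactly those with arithmetical index sets, and $\D$ is rigid.

For the classical local structures the first question has turned out to be much easier than the other two. Nies, Shore and Slaman \cite{NSS} proved biinterpretability of the c.e.\ Turing degrees up to double jump, and Shore \cite{Shore} treats the degrees below $\mathbf 0'$ in the same sense. Slaman and Soskova \cite{SS} showed that the degrees below $\mathbf 0'$ are biinterpretable with arithmetic using parameters. A proof of the rigidity of the global Turing degrees has recently appeared \cite{OpenAI}, but to our knowledge rigidity is still open for these two local structures.

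This paper is about the local structure $\Ceers$ of the degrees of c.e.\ equivalence relations on $\omega$, where $R\le S$ means that some computable $f$ satisfies $x\mathrel Ry\Leftrightarrow f(x)\mathrel Sf(y)$ for all $x,y$. Andrews and Sorbi \cite{AS} divided the infinite ceers into the \emph{light} ones, which lie above the equality relation $\Id$, and the \emph{dark} ones, which do not. They also introduced reducibility modulo the finite ceers: $R\le_\I S$ if $R\le S\oplus\Id_k$ for some $k$, where $\oplus$ is disjoint union and $\Id_k$ has $k$ classes. This gives six structures,
\[
\Ceers,\quad\Dark,\quad\Light,\quad\Ceers_{/\I},\quad\Dark_{/\I},\quad\Light_{/\I}.
\]
Andrews, Schweber and Sorbi \cite{ASS} answered the first question for all six, by interpreting $(\mathbb N,+,\cdot)$ in each. Andrews, Belin and San Mauro \cite{ABS} later showed that the theory of the degrees of all equivalence relations is equivalent to second order arithmetic.

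The interpretation in \cite{ASS} does not connect a degree with its indices, and the other two questions had only partial answers. By \cite{AS}, the finite, dark, light and self-full degrees are definable in $\Ceers$. The same paper shows that $\Ceers$ has continuum many automorphisms, and that an automorphism which fixes all light degrees preserves every $\I$-degree. It was not known whether even the degree $\bId$ of $\Id$ is definable in $\Ceers_{/\I}$ \cite[Question~8.4]{ASS}. We answer both remaining questions for all six structures.

\begin{theorem}\label{main1}
Each of $\Ceers_{/\I}$, $\Dark_{/\I}$ and $\Light_{/\I}$ is biinterpretable with arithmetic. In particular each is rigid, and a relation on it is $\emptyset$-definable if and only if it is arithmetical.
\end{theorem}

Call the set of degrees inside one $\I$-degree a \emph{block}. Each block is a single point or a chain of type $\omega$ or $\ZZ$, with successor $\sigma(\deg R)=\deg(R\oplus\Id_1)$.

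\begin{theorem}\label{main2}
Let $\CC$ be $\Ceers$, $\Dark$ or $\Light$.
\begin{enumerate}
\item The automorphisms of $\CC$ are exactly the maps which translate each block of type $\ZZ$, by an amount depending on the block, and fix all other degrees. Thus $\operatorname{Aut}(\CC)\cong\ZZ^\omega$.
\item A relation on $\CC$ is $\emptyset$-definable if and only if it is a Boolean combination of relations of the following kinds, where $k,l\in\omega$:
\begin{enumerate}[(a)]
\item arithmetical relations which are invariant under $\equiv_\I$;
\item $\sigma^k(\bx)\le\sigma^l(\by)$;
\item $\bx\in\range(\sigma^k)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, $\bId$ and the set of $\I$-degrees of dark minimal ceers are $\emptyset$-definable in $\Ceers_{/\I}$, which answers both parts of \cite[Question~8.4]{ASS}. So is the operation $\oplus$. Turing reducibility between ceers is $\emptyset$-definable in $\Ceers$.

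\subsection{Outline of proof}

Our starting point is the discovery in \cite{ASS} that the order can tell the disjoint union of two dark minimal ceers from their union along one class. There this is used to code the edges of a graph. We use it to name individual classes of an arbitrary ceer. In Section~\ref{sec:pins} we build minimal ceers with exactly one noncomputable class, which we call \emph{pins}. In Section~\ref{sec:attach} we attach pins to all the classes of a ceer while staying out of prescribed upper cones.

Names alone say nothing about computability. However, a common upper bound of two ceers $A$ and $B$ gives a partial \emph{computable} injection from $A$ to $B$, and three upper bounds give two such injections $\alpha,\beta$ from $A$ to itself. Their action on named classes can be read from the order. If a computable sequence of words in $\alpha,\beta$ carries one class to a sequence of classes whose pattern of equalities is the ceer $R_e$, then $R_e\le A$. This is the principle behind Mal'cev's theorem \cite{Malcev} that a finitely generated algebra has at most one effective presentation. It yields a first order \emph{certificate} for lying above $R_e$. In Section~\ref{sec:coding} we show that the $\I$-degree of $R_e$ is the infimum of the certified degrees. To stay within the dark ceers we need the embedding theorem of Section~\ref{sec:fg}.

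Section~\ref{sec:coding} uses one extra predicate $\K$, which we remove in Section~\ref{sec:noparam}. This is easy except in $\Light_{/\I}$, where we must first prove that automorphisms preserve $\K$. Section~\ref{sec:lift} deduces Theorem~\ref{main2}.

\section{Background material}

\subsection{Ceers as sets of points}
We regard a ceer as the set of its classes, which we call \emph{points}. A set of points is c.e.\ if its union is. A partial function between ceers is \emph{computable} if the corresponding set of pairs of numbers is c.e. Such functions are closed under composition and, when injective, under inverses. A nonempty c.e.\ subset of a ceer is again a ceer, by restriction, and we count the empty set as a finite ceer. When we write $Y\subseteq X$ for ceers, we mean that $Y$ is identified with a c.e.\ subset of $X$.

A point is \emph{isolated} if it is a computable class, that is, if its complement is c.e. A ceer is \emph{decidable} if it is a computable relation, in which case it is finite or isomorphic to $\Id$. A \emph{wedge} $X\vee Y$ is obtained from $X\oplus Y$ by identifying one point of $X$ with one point of $Y$. We never use $\vee$ for joins. A ceer is \emph{universal} if all ceers reduce to it. Fix a standard indexing $(R_e)_{e\in\omega}$ of the ceers.

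\begin{fact}\label{basic}
The following hold.
\begin{enumerate}
\item A disjoint union of two c.e.\ subsets $X,Y$ is isomorphic to $X\oplus Y$.
\item $X\le Y$ if and only if $X$ is computably isomorphic to a c.e.\ subset of $Y$, and $X\le_\I Y$ if and only if some cofinite c.e.\ subset of $X$ is.
\item A finite union of dark c.e.\ subsets is dark.
\item If $X$ is dark, $C$ is light and $X\le_\I C$, then $X\oplus\Id\le_\I C$.
\item If $X$ and $Y$ are not universal, then neither is $X\oplus Y$, nor the sum $X\times\Id$ of $\omega$ copies of $X$.
\end{enumerate}
\end{fact}

\begin{proof}
Items (1) and (2) follow from the definitions. Items (3) and (4) hold because a dark subset meets a subset isomorphic to $\Id$ in a finite set. For (5), some universal ceer has pairwise computably inseparable classes \cite{BS}, and a reduction of it to a sum lands in one summand.
\end{proof}

If $A,B\le_\I C$, then after adding finitely many points to $C$ we may assume that $A,B\subseteq C$. We do so without comment. \emph{Inequivalent} ceers are ceers of different $\I$-degrees.

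\begin{fact}[\cite{AS}]\label{known}
The following hold.
\begin{enumerate}
\item $R\oplus\Id_1\le S\oplus\Id_1$ if and only if $R\le S$ (Lemma~2.1).
\item If $S<R\oplus\Id_1$ then $S\le R$ (Lemma~4.5).
\item If $R$ is dark then $R\oplus\Id_1\nleq R$ (Lemma~4.6).
\item $\equiv_\I$ is $\emptyset$-definable in $\Ceers$, $\Dark$ and $\Light$ (Observation~9.7).
\item $\Ceers$ has continuum many automorphisms fixing all dark degrees (Section~11).
\end{enumerate}
\end{fact}

\subsection{The three quotient structures}
Until Section~\ref{sec:lift}, $\D$ is any one of $\Ceers_{/\I}$, $\Dark_{/\I}$, $\Light_{/\I}$, and boldface letters range over $\D$. We put $\nu(e)=\deg_\I(R_e)$ whenever this degree belongs to $\D$. For an infinite ceer $X$, assumed dark if $\D=\Dark_{/\I}$, let
\[
\widehat X=\begin{cases}\deg_\I(X\oplus\Id)&\text{if $\D=\Light_{/\I}$ and $X$ is dark},\\ \deg_\I(X)&\text{otherwise.}\end{cases}
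\]
Then $\widehat X\in\D$. By Fact~\ref{basic}(4), if $C\in\bc$ then $\widehat X\le\bc$ if and only if $X\le_\I C$.

\section{Minimal classes and pins}\label{sec:pins}

\begin{defn}
A ceer $X$ is \emph{atomic} if it is undecidable and is $\I$-equivalent to each of its undecidable c.e.\ subsets. A \emph{copy} of $X$ in $C$ is a c.e.\ subset of $C$ which is $\I$-equivalent to $X$. An \emph{atom} of $\D$ is a degree $\widehat X$ with $X$ atomic, where $X$ must be dark unless $\D=\Light_{/\I}$.
\end{defn}

Being atomic is invariant under $\equiv_\I$, and inequivalent atomic ceers are $\le_\I$-incomparable.

\begin{lemma}\label{pieces}
Let $C$ be the union of finitely many c.e.\ subsets $C_i$ with pairwise finite intersections, and let $X$ be atomic. Every copy of $X$ in $C$ contains a copy which lies in a single $C_i$.
\end{lemma}

\begin{proof}
Let $Y$ be a copy. If all $Y\cap C_i$ were decidable, they would remain c.e.\ after removal of the finitely many points lying in two of them. Then $Y$ would be a finite disjoint union of decidable c.e.\ subsets, and so decidable. Hence some $Y\cap C_i$ is undecidable, and it is a copy.
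\end{proof}

In particular $\widehat X$ determines an atomic $X$ up to $\equiv_\I$. When $\bx,\by,\bl$ are atoms, $X,Y,L$ denote corresponding atomic ceers.

\begin{lemma}\label{atoms}
The atoms of $\Dark_{/\I}$ are its minimal elements. The minimal nonzero elements of $\Ceers_{/\I}$ are its atoms and $\bId$. The atoms of $\Light_{/\I}$ are the minimal elements strictly above $\bId$.
\end{lemma}

\begin{proof}
The first two claims hold because infinite c.e.\ subsets of dark ceers are undecidable. Let $E$ be minimal above $\bId$. If $E$ has no dark c.e.\ subset, it is atomic. Suppose that $X\subseteq E$ is dark. By Fact~\ref{basic}(4), $X_1\oplus\Id\equiv_\I E$ for each infinite c.e.\ $X_1\subseteq X$. So $X\le_\I X_1\oplus\Id$, and darkness gives $X\le_\I X_1$. Thus $X$ is atomic and $E\in\widehat X$. Conversely, a light atomic ceer is clearly minimal above $\bId$. If $X$ is dark and atomic, a light c.e.\ subset of $X\oplus\Id$ has the form $X_1\oplus\Id$, where $X_1$ is finite or a copy of $X$.
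\end{proof}

\begin{defn}
If $X\le_\I C$ is atomic, $\core(X,C)$ is the intersection of all copies of $X$ in $C$. Let $\core(X)=\core(X,X)$, and let $\K$ be the set of atoms $\bx$ with $\core(X)\ne\emptyset$.
\end{defn}

If $X\le_\I C\subseteq C'$ then $\core(X,C')\subseteq\core(X,C)$. By Lemma~\ref{pieces}, adding a decidable summand to $C$ changes no core. Hence the sizes of cores, and of their intersections, depend only on the $\I$-degrees involved.

For distinct atoms $\bx,\bl$ we write $\bx+\bl=\widehat{X\oplus L}$.

\begin{lemma}\label{sum}
Let $\bx,\bl$ be distinct atoms.
\begin{enumerate}
\item If $L\nleq_\I E$ and $X,L\le_\I U\le_\I E\oplus L$, then $X\oplus L\le_\I U$.
\item $\bx+\bl$ is a minimal upper bound of $\bx$ and $\bl$.
\item If $X\vee L$ is formed at points of $\core(X)$ and $\core(L)$, then $\bx+\bl\nleq\widehat{X\vee L}$. So distinct members of $\K$ have no join.
\end{enumerate}
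\end{lemma}

\begin{proof}
For (1), assume $U\subseteq E\oplus L$. By Lemma~\ref{pieces}, $U\cap L$ contains a copy of $L$ and $U\cap E$ contains a copy of $X$. For (2), take $E=X\oplus\Id$. For (3), Lemma~\ref{pieces} shows that every copy of $X$ or of $L$ in $(X\vee L)\oplus\Id$ contains the wedge point. A join would equal $\bx+\bl$, by (2).
\end{proof}

\begin{defn}
A \emph{pin} is an infinite ceer $P$ with a point, its \emph{head}, such that all other points are isolated, and every infinite c.e.\ subset of $P$ is cofinite and contains the head. We also call $\bp=\widehat P$ a pin.
\end{defn}

A pin is dark and atomic, and its core consists of its head. So all pins belong to $\K$.

\begin{lemma}\label{detach}
Let $P\subseteq C$ be a pin. If a c.e.\ set $Y\subseteq C$ omits the head of $P$, then $Y\oplus P\le_\I C$. Consequently, if $X\le_\I C$ is atomic and $X\oplus P\nleq_\I C$, then the head of $P$ lies in $\core(X,C)$.
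\end{lemma}

\begin{proof}
$Y\cap P$ is a finite set of isolated points of $P$. Remove them from $P$.
\end{proof}

\begin{corollary}\label{Kparam}
If $\bp$ is a pin, then an atom $\bx\ne\bp$ is in $\K$ if and only if it has no join with $\bp$.
\end{corollary}

\begin{proof}
If $\bx\notin\K$, then $\bx+\bp$ is the join, by Lemma~\ref{detach}. Otherwise use Lemma~\ref{sum}(3).
\end{proof}

The next proof adapts the construction of dark minimal ceers in \cite[Theorem~3.3]{AS}.

\begin{lemma}\label{pins}
For every nonuniversal ceer $Z$ there is a uniformly c.e.\ sequence of pairwise inequivalent pins $P_n\nleq_\I Z$, each having the class of $0$ as its head.
\end{lemma}

\begin{proof}
We build a pin $P\nleq Z$ uniformly from an index of an infinite nonuniversal $Z$. The lemma follows by applying this successively to the ceers $Z\oplus\Id\oplus P_0\oplus\dots\oplus P_{n-1}$. Order the following requirements in type $\omega$.
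\begin{itemize}
\item[$N_e$:] $\phi_e$ does not reduce $P$ to $Z$.
\item[$H_{i,j}$:] (for $j=0$ or $j\ge i$) If $W_i$ meets infinitely many classes and $j$ is least in its class, then $W_i$ meets the class of $j$.
\end{itemize}
Fix a universal ceer $U$. Being a reduction is a $\Pi^0_2$ property, so by the Recursion Theorem we have uniformly c.e.\ sets $K_e$ such that $K_e$ is infinite if and only if $\phi_e$ reduces $P$ to $Z$.

\subsection*{The construction}
Start with equality. Requirement $N_e$ keeps a list $x_0,x_1,\dots$ of witnesses. Whenever $K_e$ grows, it appends a number larger than the stage and than all numbers used so far. It then collapses $x_k$ with $x_l$ for all witnesses for which $k\mathrel Ul$ has been seen.

Requirement $H_{i,j}$ acts at most once. It does so when $j$ is currently least in its class, and the current class of some $y\in W_i$ has minimum greater than $j$ and contains no witness of a stronger $N_e$. It collapses $y$ with $j$ and empties the lists of all weaker $N_e$.

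\subsection*{Verification}
By induction on stages, no class contains current witnesses of two requirements, and current witnesses of $N_e$ become equivalent only through the collapses made by $N_e$. The list of $N_e$ is emptied finitely often. If $K_e$ were infinite, the final list would give $U\le P\le Z$. So $N_e$ is met and acts finitely often. In particular $P$ is infinite.

Suppose that the hypothesis of $H_{i,j}$ holds. The stronger requirements appoint finitely many witnesses in all. So the final class of some $y\in W_i$ contains none of them and has minimum greater than $j$, and $H_{i,j}$ acts. Hence every infinite c.e.\ subset is cofinite and contains the class of $0$.

Finally let $j>0$ be least in its final class. Among the $H$-requirements, only the $H_{i,j}$ with $i\le j$ can enlarge this class. After stage $j$ and after the last such action, it can be enlarged only by the one $N_e$, if any, which has a witness in it. So the class is finite.
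\end{proof}

\section{Attaching pins to a ceer}\label{sec:attach}

Fix a sequence $(P_n)$ as in Lemma~\ref{pins}. A \emph{frame} consists of a ceer $S$, a computable set $J\subseteq\omega$, and a computable sequence of functions $h_t:J\to\omega$ which converges pointwise. Let $h(n)\in S$ be the class of $\lim_th_t(n)$. Write $S^{<k}$ for the result of wedging $P_n$ onto $S$, with its head at $h(n)$, for all $n\in J$ below $k$.

For c.e.\ $V\subseteq\omega^2$, form $S^V$ from $S\oplus\bigoplus_{(n,t)\in J\times\omega}P_n$ as follows. Identify the head of the summand $(n,t)$ with the class of $h_t(n)$, and collapse this summand to its head if $(n,t)\in V$. Call $V$ a \emph{schedule} for the frame if for each $n\in J$ there is exactly one $t$ with $(n,t)\notin V$, and for this $t$ the value $h_t(n)$ is the limit value.

If $V$ is a schedule, then $S^V$ consists of $S$ with one $P_n$ attached at $h(n)$ for each $n\in J$. The map $S^V\to S$ which collapses each pin to its head is computable. Enlarging $S$ and $J$ enlarges $S^V$ in the obvious way.

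Restarting coding columns is a device from \cite{AS} and \cite[Theorem~4.2]{ASS}. We need it in the following general form.

\begin{lemma}\label{attach}
Suppose that we have finitely many frames $S_i$, and for each of them a uniformly c.e.\ family of \emph{forbidden} ceers $Z$ such that $Z\nleq_\I S_i^{<k}$ for all $k$. Then there is a common schedule $V$ such that $Z\nleq_\I S_i^V$ whenever $Z$ is forbidden for $S_i$.
\end{lemma}

\begin{proof}
List the statements ``$\phi_e$ reduces $Z$ to $S_i^V\oplus\Id_m$'', for $Z$ forbidden for $S_i$. By the Recursion Theorem we have uniformly c.e.\ sets $K_r$ such that $K_r$ is infinite if and only if the $r$-th statement is true. \emph{Start} $n$ at stage $0$, at each stage $t$ with $h_t(n)\ne h_{t-1}(n)$ in one of the frames, and at each stage when some $K_r$ with $r\le n$ grows. Let $V$ be the c.e.\ set of pairs $(n,t)$ such that $n$ is not started at stage $t$, or is started again later.

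Suppose that $r$ is least with $K_r$ infinite. Then all summands with $n\ge r$ are collapsed, while each $n<r$ has a last start. So $S_i^V\cong S_i^{<r}$ for all $i$, and the $r$-th statement is false, a contradiction. Thus all $K_r$ are finite, and $V$ is as required.
\end{proof}

\begin{lemma}\label{forbid}
The following ceers can be forbidden for a frame $S$:
\begin{enumerate}
\item any $Z\nleq_\I S$ such that $P_n\nleq_\I Z$ for all $n\in J$, for instance $\Id$ when $S$ is dark;
\item $P_n\oplus P_n$, provided that $P_n\nleq_\I S$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a c.e.\ subset $Y\equiv_\I Z$ of $S^{<k}$ would meet each attached pin in a finite set, giving $Z\equiv_\I Y\cap S$. In (2), every copy of $P_n$ in $S^{<k}$ contains $h(n)$, by Lemma~\ref{pieces}.
\end{proof}

\section{Embedding into finitely generated ceers}\label{sec:fg}

A \emph{word} is a finite string in the letters $\alpha^{\pm1},\beta^{\pm1}$. If $\alpha,\beta$ are partial injections, $w(o)$ is the result of applying the letters of $w$ to $o$ in turn.

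\begin{theorem}\label{envelope}
There is a computable sequence of words $(w_n)$ with the following property. Every nonuniversal ceer $R$ is a c.e.\ subset of a nonuniversal ceer $S$ carrying partial computable injections $\alpha,\beta$ such that $w_n([0]_R)=[n]_R$ for all $n$. If $R$ is dark, then $S$ can be chosen dark.
\end{theorem}

Finitely generated groups with dark word problem were built by Myasnikov and Osin \cite{MO}. On the other hand, some dark degrees contain no word problem of a finitely generated algebra \cite{DSS}. Our difficulty is to make $S$ dark without identifying any two points of the given $R$. We control the consequences of each identification by viewing it as a folding of graphs, in the sense of Stallings \cite{Stallings}.

\begin{proof}
Let $G$ be the graph with vertices $(k,i)$ for $k\in\omega$ and $0\le i\le3k+3$. Those with first coordinate $k$ form \emph{row} $k$. Its labelled edges are
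\[
\beta(k,i)=(k,i+1),\quad\alpha(k,2k+2)=(k+1,0),\quad\alpha(k,3k+3)=(k+1,k+2).
\]
Let $S_0=R\times G$, and identify $R$ with $R\times\{(0,0)\}$. Lift the $\beta$-edges and the $\alpha$-edges of the first kind to all points above them, leaving the $R$-coordinate unchanged. Lift each $\alpha$-edge of the second kind at one point only:
\[
\alpha([k]_R,k,3k+3)=([k+1]_R,k+1,k+2).
\]
These are partial computable injections of $S_0$. Let $w_n$ label the path in $G$ which climbs from $(0,0)$ to row $n$ using $\alpha$-edges of the second kind, and returns to $(0,0)$ using those of the first kind. Then $w_n([0]_R)=[n]_R$. By Fact~\ref{basic}(5), $S=S_0$ proves the first claim.

Now let $R$ be dark. We will enumerate a set of \emph{recorded} pairs of points of $S_0$. A \emph{congruence} is an equivalence relation $\sim$ on $S_0$ such that $x\sim y$ implies $\gamma x\sim\gamma y$ whenever $\gamma\in\{\alpha^{\pm1},\beta^{\pm1}\}$ and both sides are defined. The least congruence containing the recorded pairs is c.e. We let $S$ be the quotient, on which $\alpha,\beta$ induce partial computable injections. We must arrange that $R$ embeds into $S$ and that $S$ is dark.

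\subsection*{Requirements and strategies}
Regard $W_e$ as a set of codes $(n,k,i)$ for points of $S_0$. Requirement $e$ asks that if $W_e$ is infinite, then two of its members name the same point of $S$.

We build successive quotients $G=G_0,G_1,\dots$ of $G$. A \emph{line} is a connected component under $\beta$-edges, and a vertex is \emph{marked} if it is an endpoint of an $\alpha$-edge. Each $G_s$ will satisfy:
\begin{itemize}
\item[$(*)$] every line is a finite directed path, distinct $\alpha$-edges have no common endpoint, and every $\alpha$-edge joins two different lines.
\end{itemize}
So a vertex has one of three \emph{kinds}: unmarked, source or target.

If $u$ is unmarked, let $T(u)$ be its line, and let the \emph{gap} of $u$ be the distance along this line to the nearest marked vertex. If $u$ is marked, let $u^*$ be the other endpoint of its $\alpha$-edge, and let $T(u)$ consist of this edge and the lines of $u$ and $u^*$. The \emph{gap} of $u$ is then the least distance along a line from $u$ or $u^*$ to another marked vertex. In both cases $T(u)$ is a finite tree. Let $|T(u)|$ be its number of vertices.

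A pair $(u,v)$ of vertices of the same kind is \emph{$e$-good} if
\begin{itemize}
\item $T(u)$ and $T(v)$ are disjoint, and no $\alpha$-edge joins them;
\item neither contains the image of a row $k\le e$;
\item the gap of $v$ exceeds $|T(u)|+e$.
\end{itemize}
To \emph{splice} such a pair is to identify $\beta^tu$ with $\beta^tv$ for all $t\in\ZZ$ for which both exist, to do the same for $u^*,v^*$ in the marked case, and to merge the edges which come to coincide.

Splicing preserves $(*)$. Indeed, two paths overlaid in this way form a path. By the condition on the gap, the only marked vertices of $T(v)$ which are identified with anything are $v$ and $v^*$ in the marked case, and their edge merges with that of $u$. By the first condition, no $\alpha$-edge acquires both endpoints on one line.

\subsection*{The construction}
At stage $s$, look for the least $e\le s$ which has not acted and for which two members of $W_{e,s}$ lie over an $e$-good pair of $G_s$. If there is one, record the pair of points which they name, and obtain $G_{s+1}$ by splicing. Otherwise let $G_{s+1}=G_s$.

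\subsection*{Verification}

\begin{claim}
Distinct points of $R$ remain distinct in $S$.
\end{claim}

\begin{proof}
For each $s$ we find, not necessarily effectively, a labelling $\lambda:S_0\to R$ and a permutation $\tau_\epsilon$ of $R$ for each edge $\epsilon$ of $G_s$, such that:
\begin{enumerate}[(i)]
\item $\lambda$ is bijective on $R\times\{v\}$ for each $v\in G$;
\item if $\gamma\in\{\alpha,\beta\}$ and $(x,\gamma x)$ lies over the edge $\epsilon$, then $\lambda(\gamma x)=\tau_\epsilon(\lambda x)$;
\item the two points of each pair recorded so far lie over the same vertex of $G_s$ and have the same label.
\end{enumerate}
Having the same vertex and the same label is then a congruence which contains these pairs and separates the points of $R$. Since each identification in $S$ follows from finitely many recorded pairs, this suffices.

For $s=0$, let $\lambda$ be the projection. Give the $\alpha$-edge leaving $(k,3k+3)$ any permutation sending $[k]_R$ to $[k+1]_R$, and give all other edges the identity.

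Conditions (i)--(iii) are preserved if we apply one permutation to all labels over a vertex of $G_s$ and adjust the permutations on the adjacent edges accordingly. Suppose that we splice $(u,v)$ and record $(x,y)$. As $T(u)$ and $T(v)$ are disjoint trees, such relabellings let us make $\tau_\epsilon$ the identity on all their edges. Relabelling all vertices of $T(v)$ by one further permutation, we also get $\lambda x=\lambda y$. The splice merges only edges of $T(u)$ with edges of $T(v)$, so the $\tau_\epsilon$ are well defined on $G_{s+1}$.
\end{proof}

The line containing row $k$ is spliced only by requirements $e<k$. So every line stabilizes, and we obtain a limit graph $G_\infty$ satisfying $(*)$, each of whose lines is the image of finitely many rows. A pair which is $e$-good in $G_\infty$ is $e$-good in $G_s$ for all large $s$.

Call a line \emph{$M$-crowded} if it has two marked vertices at distance at most $M$. Only finitely many rows are $M$-crowded. By the condition on the gap, a splice for $e\ge M$ produces an $M$-crowded line only if one of the two lines it merges was already $M$-crowded. There are finitely many splices for $e<M$. So $G_\infty$ has finitely many $M$-crowded lines. Also, a given line belongs to $T(u)$ for only finitely many $u$. Therefore only finitely many marked vertices of $G_\infty$ have gap at most $M$.

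\begin{claim}
$S$ is dark.
\end{claim}

\begin{proof}
Suppose that $W$ is an infinite c.e.\ set of codes naming distinct points of $S$. Since $R$ is dark, only finitely many members of $W$ lie over each line of $G_\infty$.

We may assume that under $W$ there are vertices of $G_\infty$ of a single kind with arbitrarily large gaps. If the unmarked vertices do not provide this, then all vertices under $W$ are within a bounded distance of marked ones. Both ends of each row $k\ge1$ are marked, so a nearest marked vertex can be reached without leaving the row. Hence for some $t\in\ZZ$ the set $\beta^tW$, where $\beta^t$ is applied to the codes on which it is defined, has infinitely many members over marked vertices. This set is c.e.\ and also names distinct points of $S$. By the paragraph before the claim, we can use it in place of $W$.

Let $W=W_e$. Among these vertices choose $u$ such that $T(u)$ avoids the rows $k\le e$. Then choose $v$, with gap exceeding $|T(u)|+e$, such that $T(v)$ avoids these rows and the finitely many lines in or adjacent to $T(u)$. The pair $(u,v)$ is $e$-good. So requirement $e$ acts at some stage and identifies two members of $W$, a contradiction.
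\end{proof}

This completes the proof of the theorem.
\end{proof}

\section{Defining the indexing using the predicate $\K$}\label{sec:coding}

In this section ``definable'' means $\emptyset$-definable in $(\D,\le,\K)$.

\subsection{Naming points}
Let $\Free(\bx,\bl,\bc)$ be the following formula in the language of posets: there are $\bu$ and $\by$ such that $\bx,\bl\le\bu\le\bc$, $\bl\nleq\by$, and every upper bound of $\by$ and $\bl$ is above $\bu$.

\begin{lemma}\label{free}
For distinct atoms $\bx,\bl$, $\Free(\bx,\bl,\bc)$ implies $\bx+\bl\le\bc$. The converse holds if $\bl$ is a pin.
\end{lemma}

\begin{proof}
If $\bu,\by$ are witnesses and $E\in\by$, then $\bu\le\widehat{E\oplus L}$, and Lemma~\ref{sum}(1) applies. Conversely take $\bu=\bx+\bl$ and $\by=\widehat{X\oplus X}$. Then $\bl\nleq\by$ by Lemma~\ref{pieces}. In any upper bound of $\by$ and $\bl$, one of two disjoint copies of $X$ omits the head of $L$, and Lemma~\ref{detach} applies.
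\end{proof}

Write $\Meet(\bx,\by,\bc)$ if $\bx,\by\le\bc$ are atoms and $\core(X,C)\cap\core(Y,C)\ne\emptyset$ for $C\in\bc$.

\begin{lemma}
$\Meet$ is definable.
\end{lemma}

\begin{proof}
$\Meet(\bx,\by,\bc)$ implies that $\bx,\by\in\K$ are below $\bc$. It also implies that $\bc$ is not universal, since $X\oplus X\nleq C$. Under these definable conditions we show that it is equivalent to
\[
(\forall\bl\in\K)\bigl[\bl\nleq\bc\to(\exists\bd\ge\bc,\bl)\,[\neg\Free(\bx,\bl,\bd)\wedge\neg\Free(\by,\bl,\bd)]\bigr].
\]
Let $z$ be in both cores. Given $\bl$, form $D=C\vee L$ by identifying $z$ with a point of $\core(L)$. By Lemma~\ref{pieces}, every copy of $X$, $Y$ or $L$ in $D$ contains $z$. By Lemma~\ref{free}, $\bd=\widehat D$ is as required.

Conversely, apply the formula to a pin $\bl\nleq\bc$, and take $D\in\bd$ containing $C$ and $L$. By Lemmas~\ref{free} and~\ref{detach}, the head of $L$ is in $\core(X,D)\cap\core(Y,D)$, which is contained in $\core(X,C)\cap\core(Y,C)$.
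\end{proof}

A \emph{tag} is an atom $\bx$ such that $\core(X)$ is a single point. All pins are tags. The set of tags is definable, since $\bx\in\K$ is a tag if and only if
\[
(\forall\by,\bz,\bc)\,[\Meet(\bx,\by,\bc)\wedge\Meet(\bx,\bz,\bc)\to\Meet(\by,\bz,\bc)].
\]
Indeed, for a tag every $\core(X,C)$ has at most one point. If $\core(X)$ has two points, wedging on a different pin at each, both inequivalent to $X$, refutes the formula.

For tags write $\bx\approx_{\bc}\by$ for $\Meet(\bx,\by,\bc)$. This is an equivalence relation on a set of tags. If $\bx\approx_{\bc}\bx$ and $C\in\bc$, let $k_C(\bx)$ be the unique point of $\core(X,C)$.

\subsection{Coding finite relations}

\begin{lemma}\label{eqrel}
Each of the following has the form $\approx_{\bc}$:
\begin{enumerate}
\item any equivalence relation on a finite nonempty set of tags;
\item $\{(\bp_n,\bp_m)\mid n\mathrel Em\}$, where $(P_n)$ is as in Lemma~\ref{pins} and $E$ is a computable equivalence relation with finite classes on a computable set $J$.
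\end{enumerate}
\end{lemma}

\begin{proof}
For (1), wedge together the atomic ceers in each class at their core points, take the sum $C$ of the results, and let $\bc=\widehat C$. Lemma~\ref{pieces} gives the conclusion.

For (2) we need a dark ceer $S$ with finite classes. Starting from equality, for each $e$ merge, at most once, two classes which meet $W_e$ and have minima greater than $e$. The class of $x$ changes only for $e<x$, so it is finite, and no infinite $W_e$ consists of pairwise inequivalent numbers.

Order the points of $S$ by their least elements. Let $h(n)$ be the $m$-th point, where $m=\min[n]_E$. This map is limit computable. By Lemmas~\ref{attach} and~\ref{forbid} there is a schedule for which $C=S^V$ is dark. Each fibre of the map $C\to S$ is c.e.\ with c.e.\ complement, and is a point or the wedge of the pins in one $E$-class.

Let $Y\subseteq C$ be an atomic ceer with nonempty core, and let $F$ be the fibre containing a point of $\core(Y)$. Then $Y\smallsetminus F$ contains no copy of $Y$. By Lemma~\ref{pieces}, $Y$ contains a copy of itself lying in $F$, and then one lying in an attached pin. So the tags below $\widehat C$ are the $\bp_n$ with $n\in J$, and $\core(P_n,C)=\{h(n)\}$.
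\end{proof}

The relation \emph{coded} by $(\bc_0,\bc_1,\bc_2)$ is the set of pairs $(\bx,\by)$ of tags outside the domain of $\approx_{\bc_0}$ such that $\bx\approx_{\bc_1}\bz\approx_{\bc_2}\by$ for some $\bz$ in that domain.

Every finite binary relation on tags is coded. To see this, choose a new tag $\bz$ for each of its pairs $(\bx,\by)$, and put $\bz$ in the class of $\bx$ for $\approx_{\bc_1}$ and in the class of $\by$ for $\approx_{\bc_2}$. (The empty relation is coded by any $(\bc,\bc,\bc)$.) In the same way, using the $\bp_{2n+1}$ as new tags, the successor function $\bp_{2n}\mapsto\bp_{2n+2}$ is coded.

\begin{lemma}\label{arith}
The set of codes of finite relations is definable. Hence $(\D,\le,\K)$ interprets $(\mathbb N,+,\cdot)$, together with the finite sequences of tags and their length and entry functions.
\end{lemma}

\begin{proof}
Let $F$ be the field of a coded relation, and consider this condition. For every coded injective function $s$ and every $\bt\in\dom(s)$ with $\range(s)\subseteq\dom(s)\smallsetminus\{\bt\}$, some coded relation is a bijection from $F$ onto a proper subset of $\dom(s)$ closed under $s^{-1}$. If $|F|=n$, the subset $\{s^i(\bt)\mid i<n\}$ shows that the condition holds. Conversely the condition, applied to the successor function above, makes $F$ finite.

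So we can quantify over exactly the finite binary relations on the infinite set of tags. Numbers are finite sets modulo bijection, with the usual definitions of sum and product. A sequence is a finite linear order together with a function from its field to the tags.
\end{proof}

\subsection{Certificates}
Suppose that $\ba,\bb\le\bc_0,\bc_1,\bc_2$, and let $\by,\bz\le\ba$ be tags. Say that $(\by,\bz)$ is an \emph{$\alpha$-step} if there is a tag $\bv\le\bb$ with
\[
\by\approx_{\bc_0}\bv\approx_{\bc_1}\bz.
\]
Define \emph{$\beta$-steps} with $\bc_2$ in place of $\bc_1$. The $\alpha^{-1}$-steps and $\beta^{-1}$-steps are the reversed pairs. For a word $w$, a \emph{$w$-walk} is a finite sequence of tags whose successive steps follow the letters of $w$. Let $(w_n)$ be the words of Theorem~\ref{envelope}.

\begin{defn}\label{cert}
A degree $\bx$ is \emph{certified for $e$} if there are degrees $\ba,\bb\le\bc_0,\bc_1,\bc_2$ with $\bx\le\ba$, and a tag $\bt$ with $\bt\approx_{\ba}\bt$, such that for all $n,m$:
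\begin{enumerate}
\item some $w_n$-walk from $\bt$ ends at a tag below $\bx$;
\item if a $w_n$-walk and a $w_m$-walk from $\bt$ end at $\by$ and $\bz$, then $\by\approx_{\ba}\bz$ if and only if $n\mathrel{R_e}m$.
\end{enumerate}
\end{defn}

By Lemma~\ref{arith} this is a definable relation between $\bx$ and the interpreted number $e$.

\begin{lemma}\label{sound}
If $\bx$ is certified for $e$ and $X\in\bx$, then $R_e\le X$.
\end{lemma}

\begin{proof}
Choose representatives with $X\subseteq A$ and with computable embeddings $f_i:A\to C_i$ and $g_i:B\to C_i$. Cores shrink under embeddings. So if $\by\le\ba$, $\bv\le\bb$ and $\by\approx_{\bc_i}\bv$, then $k_A(\by)$ and $k_B(\bv)$ exist, and $f_i(k_A(\by))=g_i(k_B(\bv))$. Consider the partial computable injections
\[
\alpha=f_1^{-1}g_1g_0^{-1}f_0,\qquad\beta=f_2^{-1}g_2g_0^{-1}f_0
\]
of $A$. If $(\by,\bz)$ is a $\gamma$-step, then $k_A(\bz)=\gamma(k_A(\by))$. Let $o=k_A(\bt)$. By induction,
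\begin{equation}\label{walk}
k_A(\by)=w(o)\quad\text{whenever a $w$-walk from $\bt$ ends at $\by$.}
\end{equation}
By condition (1), the computable map $n\mapsto w_n(o)$ is total. Its values lie in $X$, since for $\by\le\bx$ the set $X$ contains a copy of $Y$, and hence contains $k_A(\by)$. By condition (2), this map is a reduction of $R_e$.
\end{proof}

\begin{lemma}\label{complete}
If $e\in\dom(\nu)$ and $\bz\nleq\nu(e)$, then some $\bx\ngeq\bz$ is certified for $e$.
\end{lemma}

\begin{proof}
The ceer $R=R_e$ is not universal. If $\bz$ is universal, replace it by a pin not below $\nu(e)$. So we may assume that $Z\in\bz$ is not universal. Take $S\supseteq R$ and $\alpha,\beta$ from Theorem~\ref{envelope}, and pins $P_n\nleq_\I S\oplus Z$ from Lemma~\ref{pins}.

Let $\gamma_0,\gamma_1,\gamma_2$ be the identity, $\alpha$ and $\beta$. Form $S_i$ from two duplicates $S',S''$ of $S$ by identifying $s''$ with $(\gamma_is)'$ for all $s\in\dom(\gamma_i)$. Both duplicates embed into $S_i$, and we regard $R$ as a subset of $S'$. We have $P_n\nleq_\I S_i$, because a copy of $P_n$ would meet $S'$ or $S''$ in an infinite set, which would again be a copy. If $R$ is dark then so is $S_i$.

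Use the computable attaching map
\[
h(3n)=[n]_R,\qquad h(3n+1)=[n]_{S'},\qquad h(3n+2)=[n]_{S''}.
\]
Apply Lemmas~\ref{attach} and~\ref{forbid} to four frames. For the frame $R$, with $J$ the multiples of $3$, forbid $Z$. For each frame $S_i$, with $J=\omega$, forbid all $P_n\oplus P_n$, and also $\Id$ if $R$ is dark. With the resulting schedule $V$, put
\[
X=R^V,\qquad A=(S')^V,\qquad B=(S'')^V,\qquad C_i=S_i^V,
\]
where $B$ carries the pins $P_{3n+2}$ and $A$ carries all the others. Then $R\subseteq X\subseteq A\subseteq C_i$ and $R\le B\subseteq C_i$. The degrees of all these ceers are in $\D$, and $\bz\nleq\bx$.

By Lemma~\ref{detach}, $k_{C_i}(\bp_n)=h(n)$ for all $n$ and $i$. Every point of $S'$ carries a pin of $A$, and every point of $S''$ carries a pin of $B$. So for $\gamma\in\{\alpha,\beta\}$ there is a $\gamma$-step from any pin of $A$ at $s'$ to any pin of $A$ at $(\gamma s)'$. Taking $\bt=\bp_0$, we get a $w_n$-walk from $\bt$ to $\bp_{3n}\le\bx$. This is condition (1) of Definition~\ref{cert}.

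The two injections in the proof of Lemma~\ref{sound} are now exactly $\alpha$ and $\beta$, acting on $S'$. By \eqref{walk}, every $w_n$-walk from $\bt$ ends at a tag $\by$ with $k_A(\by)=[n]_R$. This gives condition (2).
\end{proof}

\begin{theorem}\label{withK}
The map $\nu$ is definable in $(\D,\le,\K)$.
\end{theorem}

\begin{proof}
The domain of $\nu$ is arithmetical. By Lemmas~\ref{sound} and~\ref{complete}, $\nu(e)$ is the greatest lower bound of the degrees certified for $e$.
\end{proof}

\section{Defining the indexing without parameters}\label{sec:noparam}

Theorem~\ref{main1} follows from Theorem~\ref{withK} once we show that $\K$ is $\emptyset$-definable in $(\D,\le)$. This is done in Lemmas~\ref{Kdark} and~\ref{Klight}. The first is essentially contained in \cite[Lemmas~3.11 and~3.12]{ASS}.

\begin{lemma}\label{Kdark}
In $\Ceers_{/\I}$ and $\Dark_{/\I}$, $\K$ is the set of minimal nonzero degrees which have no join with some other minimal nonzero degree.
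\end{lemma}

\begin{proof}
A member of $\K$ has no join with any other pin. Now let $X$ have minimal degree outside $\K$. We claim that all its points are isolated. This is clear for $\Id$. If $X$ is dark, each point is omitted by a copy of $X$ in $X$, and such a copy is cofinite by Fact~\ref{known}(3), so the point is isolated.

Let $Y$ have a different minimal degree, and let $X,Y\subseteq C$. Then $X\cap Y$ is finite, and removing it from $X$ shows that $X\oplus Y\le_\I C$. So $X\oplus Y$ gives the join.
\end{proof}

This argument fails in $\Light_{/\I}$, where inequivalent atomic ceers can overlap in an infinite decidable set. For the rest of the section let $\D=\Light_{/\I}$. By Lemma~\ref{atoms}, automorphisms preserve atoms. If $\pi$ is an automorphism and $\bq,\bq'$ are distinct pins, then
\begin{equation}\label{plus}
\pi(\bq+\bq')=\pi\bq+\pi\bq'.
\end{equation}
Indeed, $\Free(\bq,\bq',\bq+\bq')$ holds and is preserved by $\pi$. So the right side is below the left side by Lemma~\ref{free}, and the left side is a minimal upper bound of $\pi\bq$ and $\pi\bq'$.

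\begin{lemma}\label{somepin}
Every automorphism $\pi$ of $\Light_{/\I}$ sends some pin into $\K$.
\end{lemma}

\begin{proof}
Suppose not. Fix inequivalent pins $P,P'$, and let
\[
\by=\pi^{-1}\bp,\quad\by'=\pi^{-1}\bp',\quad\bz=\pi^{-1}\widehat{P\oplus P},\quad\bz'=\pi^{-1}\widehat{P'\oplus P'}.
\]
Choose ceers $E,E',Z,Z'$ in these four degrees. None is universal, and we have $\bz,\by'\nleq\by$ and $\bz',\by\nleq\by'$. Take pins $Q_n\nleq_\I E\oplus E'\oplus Z\oplus Z'$ from Lemma~\ref{pins}. Obtain $A$ by attaching $Q_{2n}$ to $[n]_E$ for all $n$, and $B$ by attaching $Q_{2n+1}$ to $[n]_{E'}$ for all $n$. By Lemmas~\ref{attach} and~\ref{forbid} we can do this so that, for all $n$,
\[
\bz,\by',\bq_{2n+1}\nleq\ba\qquad\text{and}\qquad\bz',\by,\bq_{2n}\nleq\bb.
\]

Take $A^*\in\pi\ba$ containing $P$, and $B^*\in\pi\bb$ containing $P'$. Form $C^*=A^*\vee B^*$ by identifying the two heads, and let $\bc^*$ be its degree. We have $P\oplus P\nleq_\I A^*$ and $P\nleq_\I B^*$. So by Lemmas~\ref{pieces} and~\ref{detach}, every copy of $P$ in $C^*$ contains the wedge point. The same holds for $P'$. Hence $\bp+\bp'\nleq\bc^*$. Put $\bc=\pi^{-1}\bc^*$. By \eqref{plus} for $\pi^{-1}$, we get $\by+\by'\nleq\bc$.

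Take $C\in\bc$ containing $A$ and $B$. Then $E$ and $E'$ cannot be disjoint in $C$. So some $Q=Q_{2n}\subseteq A$ and $Q'=Q_{2m+1}\subseteq B$ have the same head. They have finitely many other points in common, which we can remove from $Q$. Thus $\bu=\widehat{Q\vee Q'}\le\bc$, where the wedge is formed at the heads.

Since $\pi\bu\le\bc^*$, some c.e.\ set $U\subseteq C^*$ has degree $\pi\bu$. Let $L,L'$ be atomic ceers for $\pi\bq,\pi\bq'$. We have $L\nleq_\I B^*$ and $L'\nleq_\I A^*$. So by Lemma~\ref{pieces}, $U\cap A^*$ contains a copy of $L$ and $U\cap B^*$ contains a copy of $L'$. By assumption $\core(L)=\emptyset$, so the first copy can be chosen to omit the wedge point. The two copies are then disjoint, and $\pi\bq+\pi\bq'\le\pi\bu$. By \eqref{plus}, $\bq+\bq'\le\bu$. This contradicts Lemma~\ref{sum}(3).
\end{proof}

\begin{corollary}\label{lightrigid}
$\Light_{/\I}$ is rigid.
\end{corollary}

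\begin{proof}
Let $\pi$ be an automorphism, and let $\bp$ be a pin with $\pi\bp\in\K$. Any other $\bx\in\K$ has no join with $\pi\bp$, by Lemma~\ref{sum}(3). So $\pi^{-1}\bx\in\K$, by Corollary~\ref{Kparam}. Thus $\pi^{-1}\K\subseteq\K$, and by symmetry $\pi$ preserves $\K$. By Theorem~\ref{withK} every element of $(\D,\le,\K)$ is definable, so $\pi$ is the identity.
\end{proof}

The passage from rigidity to definability without parameters follows a familiar pattern, compare \cite{SS}.

\begin{lemma}\label{Klight}
$\K$ is $\emptyset$-definable in $\Light_{/\I}$.
\end{lemma}

\begin{proof}
For any $\bq$, let $\K_{\bq}$ be the set of atoms which equal $\bq$ or have no join with $\bq$. Fix a pin $\bp=\nu(e_0)$. Then $\K=\K_{\bp}$, so it suffices to define $\bp$. By Theorem~\ref{withK}, every arithmetical relation on $\D$ is definable from $\bp$.

Let $N_{\bq}$ and $\nu_{\bq}$ be what the formulas for $\mathbb N$ and $\nu$ define when $\K$ is replaced by $\K_{\bq}$. Consider the relation ``the tuple $\vec{\ba}$ represents an element of $N_{\bq}$ reached from zero by finitely many successor steps''. It is arithmetical, so it is defined by some formula $\theta(\vec{\ba},\bq,\bp)$. Call $\bq$ \emph{correct} if:
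\begin{itemize}
\item $N_{\bq}$ is a model of Robinson's $Q$ which, for every $\br$, satisfies induction for the set of elements having a representative in $\theta(\cdot,\bq,\br)$;
\item $\nu_{\bq}$ maps the indices of light ceers onto $\D$, and $\nu_{\bq}(e)\le\nu_{\bq}(e')$ if and only if $R_e\le_\I R_{e'}$, where the arithmetical notions are evaluated in $N_{\bq}$.
\end{itemize}
This is a first order condition without parameters, and $\bp$ satisfies it. If $\bq$ is correct, then taking $\br=\bp$ shows that $N_{\bq}$ is standard. So $\nu(e)\mapsto\nu_{\bq}(e)$ is an automorphism, and it is the identity by Corollary~\ref{lightrigid}. Therefore $\bp$ is the unique degree equal to $\nu_{\bq}(e_0)$ for some correct $\bq$.
\end{proof}

This completes the proof of Theorem~\ref{main1}.

\section{The partial orders $\Ceers$, $\Dark$ and $\Light$}\label{sec:lift}

Let $\CC$ be one of these three structures. Boldface letters now range over $\CC$. We first recall how $\CC$ is assembled from its blocks, as in \cite{AS}.

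By Fact~\ref{known}(2), if $\bx\le\sigma^k\by$ then $\bx\le\by$ or $\bx=\sigma^j\by$ for some $j$. So of any two degrees in a block, one is obtained from the other by iterating $\sigma$. As $\sigma$ is injective, each block is a single point or a chain of type $\omega$ or $\ZZ$ with successor $\sigma$.

Next, $R<_\I S$ implies $R\le S$. Indeed, a cofinite c.e.\ subset of $R$ embeds into $S$, its image is not cofinite, and so the embedding extends to the remaining points. Thus $\CC$ is the lexicographic sum of its blocks over $\CC_{/\I}$.

\begin{proof}[Proof of Theorem~\ref{main2}]
(1) By this description, every family of translations of the $\ZZ$-blocks is an automorphism. Conversely, by Fact~\ref{known}(4) an automorphism of $\CC$ induces one of $\CC_{/\I}$, which is the identity by Theorem~\ref{main1}. So it maps each block onto itself, and it is such a family of translations.

It remains to see that there are infinitely many $\ZZ$-blocks. A pin has infinitely many isolated points, so by Fact~\ref{known}(3) its block has type $\ZZ$. This covers $\Dark$ and $\Ceers$. The continuum many automorphisms of Fact~\ref{known}(5) translate only light $\ZZ$-blocks, so there are infinitely many of those too.

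(2) Relations of kind (a) are definable by Theorem~\ref{main1} and Fact~\ref{known}(4). Those of kinds (b) and (c) are definable because $\sigma\bx$ is the successor of $\bx$ in its block if there is one, and is $\bx$ otherwise.

For the converse it suffices to eliminate the quantifier from $(\exists\by)\psi(\vec{\bx},\by)$, where $\psi$ is a conjunction of relations of the three kinds and their negations. By splitting into cases, we may assume that $\psi$ specifies the order type of the block of $\by$ and which $\bx_i$ lie in it. These are conditions of kind (a).

Suppose that some $\bx_i$ lies in this block. We can replace $\by$ by $\bx_i$ in all conditions of kind (a), and in all comparisons with variables outside the block. The conditions still involving $\by$ concern a single block. This is a point, or $(\ZZ,<,\sigma)$, or $(\omega,<,\sigma,0)$, and each of these structures eliminates quantifiers. The result is a Boolean combination of kinds (b) and (c), where kind (c) expresses the comparisons with the constants $\sigma^k(0)$.

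Suppose that no $\bx_i$ lies in the block. Then all comparisons of $\by$ with the $\bx_i$ depend only on $\I$-degrees. Whether the conditions of kinds (b) and (c) on $\by$ alone can be met in a block depends only on its order type. So quantifying $\by$ out of the conditions which involve it gives a relation of kind (a).
\end{proof}

\begin{corollary}
A degree is $\emptyset$-definable in $\CC$ if and only if its block does not have type $\ZZ$. The structure $\CC$ is the prime model of its theory, but it is not biinterpretable with arithmetic, even using parameters.
\end{corollary}

\begin{proof}
The orbit of a tuple is determined by the $\I$-degrees of its entries, their positions in blocks of type $\omega$, and their relative positions in blocks of type $\ZZ$. So all orbits are $\emptyset$-definable, which gives the first two claims. The last holds because every finite set is fixed pointwise by a nontrivial automorphism.
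\end{proof}

\section{Open Questions}

The structures $\Ceers_{/\I}$ and $\Light_{/\I}$ are the upper cones of $\Ceers_{/\I}$ above the least degree and above $\bId$.

\begin{question}
Is every upper cone of $\Ceers_{/\I}$ rigid? Can the cones above two different degrees be isomorphic?
\end{question}

Theorem~\ref{envelope} uses partial injections, and its proof does not produce a group.

\begin{question}
Is every dark ceer reducible to a dark word problem of a finitely generated group?
\end{question}

\end{document}
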